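\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hn}{{\mathbb H}_n}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Xn}{X^{[n]}}
\newcommand{\On}{{\mathcal O}^{[n]}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title[Hilbert schemes and differential transcendence]
{Hilbert schemes, Hurwitz numbers, \\ and differential transcendence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide which of the natural generating functions of equivariant
intersection numbers on Hilbert schemes of points on the affine
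plane satisfy an algebraic differential-difference equation. The
known $2$-Toda $\tau$-function and its two specializations are the
only ones. In particular, the partition functions of triple Hurwitz
numbers and of the stationary Gromov-Witten theory of curves of
positive genus satisfy no algebraic partial differential equation.
\end{abstract}

\maketitle

\section{Introduction}

Qin and Wang \cite{QW} asked how exactly Hilbert schemes of points
on surfaces are related to integrable hierarchies. For the affine
plane $X$, Li, Qin and Wang \cite{LQW1} considered the equivariant
intersection numbers on $\Xn$ of two Heisenberg monomials with Chern
characters of the tautological bundle, and showed that they form a
$\tau$-function of the $2$-Toda hierarchy. The same hierarchy governs
double Hurwitz numbers \cite{Ok} and the stationary Gromov-Witten
theory of $\mathbb P^1$ relative to two points \cite{OP}. The cup
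product, however, is a function of three Heisenberg monomials, and
Chern numbers involve the tangent bundle. In terms of curves, these
correspond to a third ramification profile and to a target of
positive genus.

Alexandrov, Mironov, Morozov and Natanzon \cite{AMMN1, AMMN2}
observed that the Hurwitz partition function with three or more
profiles is not a KP or Toda $\tau$-function. They left open whether
it is a $\tau$-function of some more general kind (also cf. the
discussion after Example~2.21 in \cite{KL}). The failure of one
hierarchy says little about the others. For example, covers of the
real projective plane are governed by the BKP hierarchy \cite{NaO}.

Our aim is to settle the question for all hierarchies of polynomial
equations at once. We intersect $r$ Heisenberg monomials, $g$ Chern
polynomials of the tangent bundle, and any number of Chern characters
of the tautological bundle twisted by a character $m\in\Z$. The
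generating function of these numbers is
\begin{equation}\label{eq:intro}
\tau_{g,r}(m)=\sum_\la\ \prod_{\square\in\la}
\Big(h_\square^{\,r-2}\prod_{j=1}^g(h_\square^2-u_j^2)\Big)\,
\prod_{i=1}^r s_\la(t^{(i)})\,
\exp\Big(\sum_{k\ge0}x_k\,\widetilde{\ch}_k(\la,m)\Big).
\end{equation}
Here the $h_\square$ are hook lengths, and the $u_j$ are complex
numbers none of which is a nonzero integer. The $\tau$-function of
\cite{LQW1} is $\tau_{0,2}$, and the trace functions of
\cite{BO, LQW1} are encoded in $\tau_{1,0}$ with $u_1=0$. By an
{\em equation} we mean a nonzero polynomial relation among finitely
many partial derivatives of finitely many $\tau_{g,r}(m)$. There is
no bound on the order or the degree, and the coefficients may be
arbitrary series in finitely many of the variables.

We prove that {\em the functions $\tau_{g,r}(m)$ satisfy an equation
if and only if $g=0$ and $r\le2$} (Theorem~\ref{th:main}). For
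$\tau_{0,2}$ we also find all the equations with constant
coefficients in the times $t^{(1)},t^{(2)}$: they are the ones which
hold for every $2$-Toda $\tau$-function (Theorem~\ref{th:toda}).

A specialization can satisfy more equations than the function it
comes from, so the series $Z_{g,r}$ obtained by setting $m=0$ and
$x=0$ needs a separate argument. We prove that {\em for $r\ge1$ and
$2g+r\ge3$ the partial derivatives of $Z_{g,r}$ are algebraically
independent} (Theorem~\ref{th:pure}). This applies to the structure
constants of the equivariant cohomology rings of $\Xn$, to the count
of dessins d'enfants by passport, to the count of square-tiled
surfaces by stratum, and to the total Chern classes of the tangent
bundles of $\Xn$.

The first theorem is proved by a degeneration. The variables $x_k$
separate the fixed points, so an equation for $\tau_{g,r}$ passes to
certain multi-soliton sums with free parameters. Outside the Toda
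cases the solitons can be fused into arbitrary sums of exponentials.
For $Z_{g,r}$ there are no such parameters, and we use the factorial
growth of the hook product instead. In one variable it is well known
that the large order behavior of a factorially divergent series obeys
the Leibniz rule \cite{Ben, Bor}. We apply this idea near the
rectangular partition $(n^k)$, letting first $n$ and then $k$ go to
infinity. The first limit shows that the symbol of the linearized
equation annihilates a distribution on $U(k)^r$, which for $u_j=0$ is
given by Witten's volume formula \cite{Wit}. The second limit shows
that the symbol is zero.

The results concern equations with finitely many derivatives. They do
not exclude identities with infinitely many terms, such as the
cut-and-join and Virasoro equations. Nor do they exclude equations
for further specializations (cf. \cite{GJ2}) or for sums over all $m$
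(cf. \cite{NO}). We do not decide whether the series $Z_{g,0}$, viewed
as a series in the one variable which records $n$, is differentially
transcendental for $g\ge2$.

In Sect.~\ref{sec:setup} we define the generating functions and
recall what we need from differential algebra. In
Sect.~\ref{sec:tau} we treat the functions $\tau_{g,r}(m)$, and in
Sect.~\ref{sec:pure} the series $Z_{g,r}$. In Sect.~\ref{sec:appl} we
draw the consequences for Hurwitz numbers, Gromov-Witten theory and
the two-dimensional torus.

\section{The generating functions of intersection numbers}
\label{sec:setup}

\subsection{The ring $\Hn$}

Let $T=\C^*$ act on $X=\C^2$ with weights $1$ and $-1$. The fixed
points $\xi_\la$ of $\Xn$ are indexed by the partitions $\la$ of $n$.
Let $\Hn$ be the ring obtained from $H_T^*(\Xn)$ by setting the
equivariant parameter equal to $1$. For a box $\square\in\la$ we
write $h_\square$ for the hook length and $c_\square$ for the
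content, and we put $h(\la)=\prod_\square h_\square$. The tangent
weights at $\xi_\la$ are the numbers $\pm h_\square$. Up to the sign
$(-1)^n$, the equivariant integral of $\alpha\in\Hn$ is therefore
$$\int_n\alpha=\sum_{|\la|=n}\frac{\alpha|_{\xi_\la}}{h(\la)^2}.$$

We recall the following from \cite{Vas} and \cite{LQW1}. The space
$\bigoplus_n\Hn$ is identified with the ring $\Lambda$ of symmetric
functions. The Heisenberg monomial $\mathfrak p_{-\mu}$ corresponds
to $p_\mu/\mathfrak z_\mu$, where $\mathfrak z_\mu$ is the order of
the centralizer of a permutation of type $\mu$. The Schur function
$s_\la$ corresponds to the class which restricts to $h(\la)$ at
$\xi_\la$ and to zero at the other fixed points.

We use three kinds of classes. First, for $t=(t_1,t_2,\ldots)$ put
$t_\mu=t_{\mu_1}t_{\mu_2}\cdots$ and
$\Gamma_n(t)=\sum_{|\mu|=n}t_\mu\mathfrak p_{-\mu}$. Then
$$\Gamma_n(t)|_{\xi_\la}=h(\la)\,s_\la(t),$$
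where $s_\la(t)$ is the Schur function with $p_j$ replaced by $t_j$.
Second, the Chern polynomial
$\mathfrak c_n(u)=(-1)^n\sum_j u^{2n-j}c_j(T\Xn)$ satisfies
$$\mathfrak c_n(u)|_{\xi_\la}=\prod_{\square\in\la}(h_\square^2-u^2).$$

Third, let $\On_m$ be the tautological bundle twisted by the
character $m$ of $T$. Its weights at $\xi_\la$ are the numbers
$c_\square+m$. Define polynomials $E_k(l)$ by
\begin{equation}\label{eq:E}
\frac{e^{(l+1)z}}{e^z-1}=\frac1z+\sum_{k\ge0}E_k(l)z^k .
\end{equation}
The leading term of $E_k(l)$ is $l^{k+1}/(k+1)!$, and
$E_k(l)-E_k(l-1)=l^k/k!$. Put
$$S(\la,m)=\{\la_a-a+m\mid a\ge1\}\subset\Z .$$
For a set $S$ of this form, let $\delta_S$ be the indicator function
of $S$ minus that of $\Z_{<0}$. It has finite support. We set
$$\widetilde{\ch}_k(\la,m)=\sum_l\delta_{S(\la,m)}(l)E_k(l)
=\frac1{k!}\sum_{\square\in\la}(c_\square+m)^k
+\widetilde{\ch}_k(\emptyset,m).$$
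This is the restriction to $\xi_\la$ of a class
$\widetilde{\ch}_k(\On_m)$ which differs from $\ch_k(\On_m)$ by a
constant. It is also the eigenvalue of the operator $\mathfrak H_k$
of \cite{LQW1}. Note that $\widetilde{\ch}_0(\la,m)=|\la|+m^2/2$.

\subsection{The functions $\tau_{g,r}$ and $Z_{g,r}$}

Fix $g,r\ge0$ and $u_1,\ldots,u_g\in\C$. We assume throughout that no
$u_j$ is a nonzero integer. Let $t^{(1)},\ldots,t^{(r)}$ and
$x=(x_0,x_1,\ldots)$ be sequences of variables, and define
$$\tau_{g,r}(m)=\sum_{n\ge0}\int_n\ \prod_{j=1}^g\mathfrak c_n(u_j)
\prod_{i=1}^r\Gamma_n(t^{(i)})\,
\exp\Big(\sum_{k\ge0}x_k\widetilde{\ch}_k(\On_m)\Big).$$
This is a formal power series in $e^{x_0/2}$, the $x_k$ with $k\ge1$,
and the $t^{(i)}_j$. By localization it equals \eqref{eq:intro}. We
abbreviate
$$\rho(w)=w^{r-2}\prod_{j=1}^g(w^2-u_j^2),\qquad
\rho_\la=\prod_{\square\in\la}\rho(h_\square),\qquad
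\mathsf e=2g-2+r .$$
Thus $\rho(w)\sim w^{\mathsf e}$ as $w\to\infty$, and
$\rho(-w)=(-1)^r\rho(w)$. For $r\ge1$ we may set $m=0$ and $x=0$, and
we obtain
\begin{equation}\label{eq:Z}
Z_{g,r}=\sum_\la\rho_\la\,s_\la(t^{(1)})\cdots s_\la(t^{(r)}).
\end{equation}

Let $\la$ have at most $N$ rows, and put $\ell_a=\la_a+N-a$. The hook
lengths in row $a$ are the integers $1,\ldots,\ell_a$ other than the
$\ell_a-\ell_b$ with $b>a$ (cf. \cite{Mac}, I.1). With
$\rho!(l)=\rho(1)\cdots\rho(l)$, this gives
\begin{equation}\label{eq:hook}
\rho_\la=\frac{\prod_{a=1}^N\rho!(\ell_a)}
{\prod_{a<b}\rho(\ell_a-\ell_b)} .
\end{equation}

\subsection{Differential independence}

We call a family of series {\em differentially independent} if its
members and all their partial derivatives are algebraically
independent over $\C$. We call an element of a differential field
containing these series {\em elementary} if it is annihilated by
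$\partial-a$, for one of the partial derivatives $\partial$ and some
$a\in\C$. Series in finitely many of the variables are elementary,
and so are exponentials of linear forms.

\begin{lemma}\label{lem:coeff}
A differentially independent family remains so over the field
generated by the elementary elements. It also remains so when its
members are multiplied by nonzero elementary elements, or replaced by
their logarithms.
\end{lemma}

\begin{proof}
A relation involves finitely many members and finitely many
elementary elements. Choose a finite nonempty set of partial
derivatives which contains those in the relation and, for each of
these elements, one as in the definition. For this set of
derivations the elementary elements are differentially algebraic over
$\C$, and each of $f$ and $\ln f$ is differentially algebraic over
the other. The lemma follows because the differential transcendence
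degree is additive in towers of differential fields (\cite{Kol},
Chapter~II).
\end{proof}

So it is enough to consider equations with constant coefficients.

\section{The equations satisfied by the $\tau$-functions}
\label{sec:tau}

\subsection{The reduction to soliton sums}

Let $P$ be a polynomial of degree at most $d$, with complex
coefficients, in symbols $\partial^\gamma f(m)$. Here $|m|\le M$, and
$\gamma$ runs over a finite set $J$ of multi-indices which involve
only $x_0,\ldots,x_K$ and $t^{(i)}_1,\ldots,t^{(i)}_K$, where
$K\ge1$. Let $P_0$ be the homogeneous part of $P$ of degree $d$.

Let $U$ be a finite set, and let $z_a$, $l_a$, $w_a^{(i)}$ ($a\in U$,
$1\le i\le r$) be complex parameters. We define
\begin{align}
\zeta_a&=\sum_kx_kE_k(l_a)+\sum_{i,j}\frac{t_j^{(i)}}j\,(w_a^{(i)})^j,
\notag\\
T_N&=\sum_{I\subset U,\ |I|=N}\ \prod_{\{a,b\}\subset I}
\frac{\prod_{i=1}^r(w_a^{(i)}-w_b^{(i)})}{\rho(l_a-l_b)}\
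\prod_{a\in I}z_ae^{\zeta_a}. \label{eq:T}
\end{align}
The factor attached to a pair $\{a,b\}$ is symmetric in $a$ and $b$.
For an integer $L>M$ we put
$\zeta^L=\sum_kx_k\sum_{-L\le l<0}E_k(l)$.

\begin{proposition}\label{prop:trunc}
Suppose that $P$ vanishes on $f(m)=\tau_{g,r}(m)$. Then $P_0$
vanishes on the derivatives at the origin of
$f(m)=e^{-\zeta^L}T_{L+m}$. This holds for every $L>M$, every $U$,
and all parameters for which \eqref{eq:T} is defined.
\end{proposition}

\begin{proof}
Substitute \eqref{eq:intro} into $P$ and expand. The terms are
indexed by a monomial of $P$, of degree $d'\le d$ say, and by sets
$S_1,\ldots,S_{d'}$ of the form $S(\la,m)$. Each term is a polynomial
in the $t^{(i)}_j$ times
$$\exp\Big(\sum_kx_k\sum_l\delta(l)E_k(l)\Big),\qquad
\delta=\delta_{S_1}+\cdots+\delta_{S_{d'}} .$$
This exponential determines $\delta$. Indeed, suppose that $\delta$
has finite support and that $\sum_l\delta(l)E_k(l)=0$ for all
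$k\ge0$. By \eqref{eq:E},
$$\sum_l\delta(l)e^{(l+1)z}=\frac{e^z-1}z\sum_l\delta(l).$$
The left side has period $2\pi\sqrt{-1}$, so both sides vanish and
$\delta=0$. Each power of $e^{x_0/2}$ occurs in finitely many terms,
and distinct exponentials are linearly independent. Hence the terms
with a given $\delta$ add up to zero.

First let $U$ be a finite set of positive integers. Put $\wt(l)=-1$
for $l<-L$, $\wt(l)=0$ for $l\in U$, and $\wt(l)=1$ otherwise. Then
$$\sum_l\wt(l)\delta_S(l)=-L+\#\{l<-L\mid l\notin S\}
+\#\{l\ge-L\mid l\in S\setminus U\}.$$
So $\sum_l\wt(l)\delta(l)\ge-dL$ in every term. Equality holds exactly
when $d'=d$ and each $S_j$ has the form $\Z_{<-L}\cup I$ with
$I\subset U$. We multiply these terms by
$\prod_{l\in U}(z_l/\rho!(l+L))^{\delta(l)}$ and add them up.

If $S(\la,m)=\Z_{<-L}\cup I$, then $|I|=N=L+m$, and the numbers
$\la_a+N-a$ for $a\le N$ are the $l+L$ with $l\in I$. Write
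$I=\{l_1>\cdots>l_N\}$, and let $\mathsf h_j$ be the complete
symmetric functions. By \eqref{eq:hook} and the Jacobi-Trudi formula,
we have shown that $P_0$ vanishes on the functions
\begin{equation}\label{eq:finite}
e^{-\zeta^L}\sum_{I\subset U,\ |I|=N}
\frac{\prod_{i}\det\big(\mathsf h_{l_a+L-(N-b)}(t^{(i)})\big)_{a,b=1}^N}
{\prod_{a<b}\rho(l_a-l_b)}\
\prod_{l\in I}z_l\,e^{\sum_kx_kE_k(l)} .
\end{equation}

We have $\partial\mathsf h_n/\partial t_j=\mathsf h_{n-j}/j$. So this
identity involves only the $\mathsf h_{l+L-j}(t^{(i)})$ with $l\in U$
and $0\le j\le W$, where $W$ does not depend on $U$. Assume that the
elements of $U$ and their mutual distances exceed $W$. These
functions are then algebraically independent, and we may substitute
$(w_l^{(i)})^j$ for $\mathsf h_{l+L-j}(t^{(i)})$. Under this
substitution, the derivatives of the $i$-th determinant in
\eqref{eq:finite} become the derivatives at $t^{(i)}=0$ of
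$$\prod_{a<b}(w^{(i)}_{l_a}-w^{(i)}_{l_b})\,
\prod_{l\in I}\exp\Big(\sum_jt^{(i)}_j(w_l^{(i)})^j/j\Big).$$
Setting $x=0$, we obtain the assertion whenever the $l_a$ are large
integers far apart from each other. Such tuples are Zariski dense,
and the assertion is an identity of rational functions in the $l_a$.
\end{proof}

Let $T^0_N$ be defined as $T_N$, with $\rho(w)$ replaced by
$w^{\mathsf e}$ and $E_k(l)$ replaced by $l^{k+1}/(k+1)!$.

\begin{lemma}\label{lem:scale}
Suppose that $P\neq0$ vanishes on the $\tau_{g,r}(m)$, and let $L>M$.
Then some nonzero polynomial $P_1$ in the same symbols vanishes on
the derivatives at the origin of $f(m)=T^0_{L+m}$, for all $U$ and
all parameters.
\end{lemma}

\begin{proof}
Take $d=\deg P$, so that $P_0\ne0$. Replace each $l_a$ by
$l_a/\epsilon$. Let $\|\gamma\|$ be the weight of $\partial^\gamma$,
where $\partial/\partial x_k$ has weight $k+1$ and the other
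derivatives have weight $0$. As $\epsilon\to0$,
$$\partial^\gamma(e^{-\zeta^L}T_N)(0)
=\epsilon^{\mathsf e\binom N2-\|\gamma\|}
\big(\partial^\gamma T_N^0(0)+O(\epsilon)\big).$$
Give the symbol $\partial^\gamma f(m)$ the weight
$\mathsf e\binom{L+m}2-\|\gamma\|$, which does not depend on $U$. By
Proposition~\ref{prop:trunc}, the part of $P_0$ of lowest weight has
the required property.
\end{proof}

\subsection{The fusion of solitons}

\begin{proposition}\label{prop:dense}
Assume that $\mathsf e>0$ or that $(g,r)=(1,0)$. Given $J$, $K$ and
$M$, there is an $L>M$ with the following property. As $U$ and the
parameters vary, the vectors
$$\big(\partial^\gamma T^0_{L+m}(0)\big)_{\gamma\in J,\ |m|\le M}$$
are Zariski dense in $\C^{(2M+1)|J|}$.
\end{proposition}

\begin{proof}
Distinct monomials are linearly independent functions. So every
vector in $\C^{J}$ is the vector of derivatives at the origin of a
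linear combination of $|J|$ exponentials of linear forms. We shall
produce such combinations for all $m$ simultaneously.

We divide $U$ into {\em groups} $G$, with $|J|$ groups assigned to
each $m$, and write $m_G$ for the value to which $G$ is assigned. We
divide each group into $K+1$ {\em blocks} $B$. The sizes $n_B$ of the
blocks and the integer $L$ are to satisfy:
\begin{enumerate}
\item $n_B\ge K$, and each group $G$ has $L+m_G$ elements;
\item a union of blocks whose size lies between $L-M$ and $L+M$ is a
single group.
\end{enumerate}
To arrange this, choose positive rational numbers $\alpha_B$ whose
sum over each group is $1$. The sum over any other set of blocks is
either an integer different from $1$ or a nonconstant affine function
of these choices. So we may assume that it is never $1$. Let $L$ be a
large multiple of the denominators. Take $n_B=L\alpha_B$, and then
add $m_G$ to the size of one block in each group $G$.

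Choose distinct numbers $y_B$, and for each $i$ choose distinct
numbers $w_a^{(i)}$. Suppose first that $\mathsf e>0$. For $a\in B$
put
$$l_a=y_B+\epsilon v_a,\qquad z_a=\epsilon^{\mathsf e(n_B-1)/2}z'_a,$$
where the $v_a$ are distinct and $\epsilon>0$. If $I$ has $k_B$
elements in the block $B$, then the corresponding term of $T^0_N$ has
order
$$\sum_B\Big(\frac{\mathsf e\,k_B(n_B-1)}2-\mathsf e\binom{k_B}2\Big)
=\frac{\mathsf e}2\sum_Bk_B(n_B-k_B)$$
in $\epsilon$. Only unions of blocks survive as $\epsilon\to0$. By
(1) and (2), $T^0_{L+m}$ tends to
\begin{equation}\label{eq:limit}
\sum_{G:\ m_G=m}A_G\exp\Big(
\sum_kx_k\sum_{B\subset G}\frac{n_By_B^{k+1}}{(k+1)!}
+\sum_{i,j}\frac{t_j^{(i)}}j\sum_{a\in G}(w_a^{(i)})^j\Big).
\end{equation}
Here $A_G$ is a nonzero multiple of $\prod_{a\in G}z_a'$, so the
$A_G$ are arbitrary.

Suppose next that $(g,r)=(1,0)$. Then the factors attached to pairs
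in $T^0_N$ are equal to $1$. For $a\in B$ put $l_a=y_B$, and choose
the $z_a$ so that $\prod_{a\in B}(1+z_aY)=1+A_BY^{n_B}$, where $A_B$
is arbitrary. Then $T^0_{L+m}$ is equal to \eqref{eq:limit}, with
$A_G=\prod_{B\subset G}A_B$.

Consider the coefficients of $x_0,\ldots,x_K$ in the exponent for
$G$, as functions of the $K+1$ numbers $y_B$ with $B\subset G$. Their
Jacobian is a nonzero multiple of a Vandermonde determinant. The
coefficients of $t^{(i)}_1,\ldots,t^{(i)}_K$ are proportional to the
first $K$ power sums in at least $K$ variables. Different groups use
different parameters. Hence the tuples of linear forms in
\eqref{eq:limit}, restricted to the variables which occur in $J$, are
Zariski dense among all such tuples. The proposition follows.
\end{proof}

\begin{theorem}\label{th:main}
The family $\{\tau_{g,r}(m)\}_{m\in\Z}$ is differentially independent
unless $g=0$ and $r\le2$. In these three cases it is differentially
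dependent.
\end{theorem}

\begin{proof}
Outside the three cases we have $\mathsf e>0$ or $(g,r)=(1,0)$, and
Lemma~\ref{lem:scale} and Proposition~\ref{prop:dense} apply. By
\cite{LQW1}, Sect.~5, the functions $\tau=\tau_{0,2}$ satisfy
\begin{equation}\label{eq:toda}
\frac{\partial^2}{\partial t_1^{(1)}\partial t_1^{(2)}}\ln\tau(m)
=\frac{\tau(m+1)\,\tau(m-1)}{\tau(m)^2}.
\end{equation}
We have $s_\la(t_1,0,0,\ldots)=t_1^{|\la|}/h(\la)$. So $\tau_{0,1}$
and $\tau_{0,0}$ are specializations of $\tau_{0,2}$, and they satisfy
\eqref{eq:toda} with one, resp. both, of the derivatives replaced by
$\partial/\partial x_0$.
\end{proof}

\subsection{The equations of the two-point function}

Let $g=0$ and $r=2$, and write $t=t^{(1)}$, $s=t^{(2)}$. Let $A$ be a
$\Z\times\Z$ matrix which differs from the identity in finitely many
entries. We put
$$\tau^A(m)=\sum_{\la,\mu}\det\big(A_{S(\la,m),\,S(\mu,m)}\big)\,
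s_\la(t)s_\mu(s),$$
where $A_{S,S'}$ is the submatrix with rows $S$ and columns $S'$. For
invertible $A$ these are the standard $\tau$-functions of the
$2$-Toda hierarchy (cf. \cite{UT, Ok}). We call $P$ a {\em Toda
equation} if it vanishes on $\tau^A$ for all $A$. By continuity it is
enough to consider invertible $A$.

\begin{theorem}\label{th:toda}
Let $P$ have constant coefficients and involve only derivatives in
$t$ and $s$. Then $P$ vanishes on the functions $\tau_{0,2}(m)$ if
and only if it is a Toda equation.
\end{theorem}

\begin{proof}
Let $A$ be diagonal, with entries $z_l\neq0$ for $-L\le l<L$, the
entry $\prod_{-L\le l<0}z_l^{-1}$ at $-L-1$, and $1$ elsewhere. For
$|\la|+|m|<L$, the coefficient of $s_\la(t)s_\la(s)$ in $\tau^A(m)$
is $\prod_lz_l^{\delta_{S(\la,m)}(l)}$. With
$z_l=\exp\sum_kx_kE_k(l)$ this is the coefficient in $\tau_{0,2}(m)$.
As $L$ is arbitrary, Toda equations vanish on $\tau_{0,2}$.

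Conversely, let $P$ vanish on $\tau_{0,2}$, and let $d=\deg P$. We
have $\rho=1$. The Cauchy identity and the Cauchy-Binet formula give
$$T_N|_{x=0}=\sum_{\ell(\la),\ell(\mu)\le N}
\det\big(\mathsf a_{\la_a+N-a,\ \mu_b+N-b}\big)_{a,b=1}^N\,
s_\la(t)s_\mu(s),$$
where $\mathsf a_{ij}=\sum_{a\in U}z_a(w_a^{(1)})^i(w_a^{(2)})^j$.
Any finite set of these moments can be prescribed. Given $A$, take
$L$ large and arrange that $\mathsf a_{ij}=A_{i-L,j-L}$ for
$0\le i,j<2L$. Then $T_{L+m}|_{x=0}$ and $\tau^A(m)$ agree in degrees
up to $L-M$. By Proposition~\ref{prop:trunc}, $P_0(\tau^A)$ vanishes
at the origin. The same argument applies to every derivative of the
equation $P$ with respect to $t$ and $s$. So $P_0(\tau^A)=0$, and
$P_0$ is a Toda equation. By the first part $P-P_0$ vanishes on
$\tau_{0,2}$, and we conclude by induction on $d$.
\end{proof}

\section{The generating functions without Chern characters}
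\label{sec:pure}

In this section we assume that $r\ge1$ and $\mathsf e>0$. We regard
$t^{(i)}_j$ as the power sum $p_j$ in the $i$-th factor of
$\Lambda^{\otimes r}$, so that
$$Z=Z_{g,r}=\sum_\nu\rho_\nu\,s_\nu^{\otimes r}.$$
Let $\langle-,-\rangle$ be the bilinear form for which the tensor
products of Schur functions are orthonormal. The adjoint of $p_j$ is
$p_j^\perp=j\,\partial/\partial p_j$. For an $r$-tuple of partitions
$\gamma=(\gamma^1,\ldots,\gamma^r)$ we write
$p_\gamma=p_{\gamma^1}\otimes\cdots\otimes p_{\gamma^r}$ and
$|\gamma|=(|\gamma^1|,\ldots,|\gamma^r|)$. Up to nonzero constants,
the partial derivatives of $Z$ are the series $p_\gamma^\perp Z$.

\subsection{The partitions near a rectangle}

Let $R_k$ be the ring of symmetric Laurent polynomials in
$y=(y_1,\ldots,y_k)$. It has the basis of irreducible characters
$\chi_\om$ of $GL_k$, where $\om=(\om_1\ge\cdots\ge\om_k)\in\Z^k$. The
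degree of $\chi_\om$ is $|\om|=\sum_a\om_a$. For a partition $\kappa$
and large $n$ we form the partition
$$(\om,\kappa)_n=(n+\om_1,\ldots,n+\om_k,\kappa_1,\kappa_2,\ldots),$$
and we put $\iota_n(\chi_\om\otimes s_\kappa)=s_{(\om,\kappa)_n}$.
Thus $\iota_n$ is defined on any given element of $R_k\otimes\Lambda$
once $n$ is large.

\begin{lemma}\label{lem:split}
Fix $v\in R_k\otimes\Lambda$ and $j\ge1$. For large $n$ we have
\begin{align*}
p_j\,\iota_n(v)&=\iota_n\big((p_j(y)\otimes1+1\otimes p_j)v\big),\\
p_j^\perp\iota_n(v)&=
\iota_n\big((p_j(y^{-1})\otimes1+1\otimes p_j^\perp)v\big).
\end{align*}
\end{lemma}

\begin{proof}
By the Murnaghan-Nakayama rule, $p_j$ (resp. $p_j^\perp$) acts on
$s_\la$ by moving one element of $S(\la,0)$ up (resp. down) by $j$ to
a free position. The sign is the parity of the number of elements
passed. For $\la=(\om,\kappa)_n$ the $k$ largest elements are far
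from the others, so the two sets move separately. By the Weyl
character formula, the moves of the $k$ largest elements describe the
product of $\chi_\om$ with $p_j(y)$ (resp. $p_j(y^{-1})$).
\end{proof}

\begin{lemma}\label{lem:asym}
The ratio $\rho!(n)/n!^{\mathsf e}$ has a finite nonzero limit. For
fixed $k$, $\om$ and $\kappa$ we have, as $n\to\infty$,
$$\rho_{(\om,\kappa)_n}\sim
\rho!(n)^k\,n^{\mathsf e\left(|\om|+\binom k2\right)}\,
\frac{\rho_\kappa}{\prod_{a<b}\rho(\om_a-\om_b+b-a)} .$$
\end{lemma}

\begin{proof}
The ratio is $\prod_{w\le n}\prod_j(1-u_j^2/w^2)$, and no factor
vanishes. For the second assertion apply \eqref{eq:hook} with
$N=k+\ell(\kappa)$. For $a\le k$ we have
$\rho!(\ell_a)\sim\rho!(n)\,n^{\mathsf e(\om_a+k-a+\ell(\kappa))}$.
Each of the $\ell(\kappa)$ factors $\rho(\ell_a-\ell_b)$ with $b>k$
is asymptotic to $n^{\mathsf e}$. The rows after the $k$-th
contribute $\rho_\kappa$.
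\end{proof}

In particular,
\begin{equation}\label{eq:ratio}
\frac{\rho_{(\om,\kappa)_n}}{\rho_{(n^k)}}\sim
n^{\mathsf e|\om|}\,\theta_\om\,\rho_\kappa,\qquad\text{where}\quad
\theta_\om=\prod_{a<b}\frac{\rho(b-a)}{\rho(\om_a-\om_b+b-a)} .
\end{equation}
Define a linear form $\Theta_k$ on $R_k^{\otimes r}$ as follows. It
sends $\chi_\om^{\otimes r}$ to $\theta_\om$, and it sends a tensor
product of irreducible characters which are not all equal to zero.
For $\sigma\in\Lambda^{\otimes r}$, let $\sigma(y)\in R_k^{\otimes r}$
be its specialization to $k$ variables in each factor. Let
$\bar\sigma$ be obtained by conjugating the coefficients of $\sigma$.

\begin{lemma}\label{lem:positive}
Let $\sigma\in\Lambda^{\otimes r}$ be nonzero and homogeneous in each
factor. Then $\Theta_k\big(\sigma(y)\bar\sigma(y^{-1})\big)\neq0$ for
all large $k$.
\end{lemma}

\begin{proof}
Let $\mu$ and $\mu'$ be partitions of $q$, and let $k>2q$. The
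character $s_\mu(y)s_{\mu'}(y^{-1})$ is contained in that of
$V^{\otimes q}\otimes(V^*)^{\otimes q}$, where $V=\C^k$. By the Pieri
rule it has at most $(2q)!$ irreducible constituents. Their highest
weights have the form
$$\om=(\alpha_1,\alpha_2,\ldots,0,\ldots,0,\ldots,-\beta_2,-\beta_1),$$
where $\alpha,\beta$ are partitions with $|\alpha|=|\beta|\le q$. The
multiplicity of $\om=0$ is $1$ if $\mu=\mu'$ and $0$ otherwise.
Therefore the contribution of $\om=0$ to
$\Theta_k(\sigma(y)\bar\sigma(y^{-1}))$ is
$\langle\sigma,\bar\sigma\rangle>0$. It remains to show that
$\theta_\om\to0$ as $k\to\infty$, for fixed nonempty $\alpha,\beta$.

In the product which defines $\theta_\om$, the pairs with
$\om_a=\om_b=0$ contribute $1$. The pairs with $\om_a,\om_b\ne0$
contribute a bounded factor. Fix $a$ with $\om_a=j>0$, and let $b$
run over the indices with $\om_b=0$. Then $b-a$ runs from a fixed
$w_0\ge1$ to $w_1=k-O(1)$, and these pairs contribute
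$$\prod_{w=w_0}^{w_1}\frac{\rho(w)}{\rho(w+j)}
=\frac{\rho(w_0)\cdots\rho(w_0+j-1)}{\rho(w_1+1)\cdots\rho(w_1+j)}
=O(k^{-\mathsf ej}).$$
The same holds for each index $b$ with $\om_b=-j<0$. Hence
$\theta_\om=O(k^{-\mathsf e(|\alpha|+|\beta|)})$.
\end{proof}

\begin{remark}
If all $u_j=0$, then $\theta_\om=\chi_\om(1)^{2-2g-r}$. So $\Theta_k$
is given by the series in Witten's formula \cite{Wit} for the volumes
of moduli spaces of flat unitary connections on a surface of genus
$g$ with $r$ boundary circles. We do not use this interpretation.
\end{remark}

\subsection{The linearized equation}

\begin{proposition}\label{prop:symbol}
Suppose that $Z$ satisfies a nonzero algebraic partial differential
equation with constant coefficients. Then there is a nonzero
$\sigma\in\Lambda^{\otimes r}$, homogeneous in each factor, such that
$\Theta_k\big(\sigma(y)\bar\sigma(y^{-1})\big)=0$ for all large $k$.
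\end{proposition}

\begin{proof}
Let $P$ be a nonzero polynomial in symbols $f_\gamma$ which vanishes
for $f_\gamma=p_\gamma^\perp Z$. We choose $P$ of least degree
$d\ge1$, and we write $P(Z)$ for the result of this substitution. Let
$J$ be the set of $\gamma$ for which $f_\gamma$ occurs in $P$. By the
minimality of $d$, the series
\begin{equation}\label{eq:linear}
\frac{\partial P}{\partial f_\gamma}(Z)=\sum_\beta a_{\beta\gamma}\,p_\beta
\end{equation}
is nonzero for each $\gamma\in J$.

Choose $q=(q_1,\ldots,q_r)$ maximal among the vectors $|\gamma|$,
$\gamma\in J$, for the componentwise order. Consider the $\beta$ such
that $a_{\beta\gamma}\ne0$ for some $\gamma\in J$ with $|\gamma|=q$,
and let $\beta_0$ be one of them with the fewest parts. Put
$$\sigma=\sum_{\gamma\in J,\ |\gamma|=q}a_{\beta_0\gamma}\,p_\gamma\neq0,
\qquad
D=1+\max_i|\beta_0^i|+d\max_{\gamma\in J,\,i}|\gamma^i| .$$
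Fix $k\ge D+2$. Applying $\iota_n$ in each of the $r$ factors, we
define
$$v_n=\iota_n\big(\bar\sigma(y^{-1})\otimes p_{\beta_0}\big)
\in\Lambda^{\otimes r}.$$
We shall prove that
\begin{equation}\label{eq:key}
\lim_{n\to\infty}\frac{\langle P(Z),v_n\rangle}{\rho_{(n^k)}}
=\langle p_{\beta_0},p_{\beta_0}\rangle\,
\Theta_k\big(\sigma(y)\bar\sigma(y^{-1})\big).
\end{equation}
Since $P(Z)=0$, this implies the proposition. All constants below may
depend on $P$ and $k$, but not on $n$.

\smallskip
{\em Step 1: the terms.}
The vector $v_n$ is a linear combination, with coefficients
independent of $n$, of tensors
$s_{\la^1}\otimes\cdots\otimes s_{\la^r}$. Here
$\la^i=(\om,\kappa)_n$ with $\om_1\le0$, $|\om|=-q_i$ and
$|\kappa|=|\beta_0^i|$. A monomial
$f_{\gamma_1}\cdots f_{\gamma_{d'}}$ of $P$ contributes to
$\langle P(Z),v_n\rangle$ its coefficient times the sum of
\begin{equation}\label{eq:term}
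\rho_{\nu^1}\cdots\rho_{\nu^{d'}}\,
\Big\langle\prod_{j=1}^{d'}p_{\gamma_j}^\perp
\big(s_{\nu^j}^{\otimes r}\big),\ v_n\Big\rangle
\end{equation}
over all partitions $\nu^1,\ldots,\nu^{d'}$. Let $\eta$ be the
partition formed by the rows of all the $\nu^j$. If \eqref{eq:term}
is nonzero, then each $\nu^j$ is obtained by adding $|\gamma_j^1|$
boxes to a partition contained in one of the $\la^1$. Comparing
degrees as well, we get
\begin{equation}\label{eq:range}
\ell(\nu^j)\le k+2D,\qquad \eta_1\le n+D,\qquad
\big||\eta|-kn\big|\le D .
\end{equation}

Since $\ell(\nu^j)$ is bounded, $p_{\gamma^i_j}^\perp s_{\nu^j}$ is a
signed sum of a bounded number of Schur functions $s_{\mu^j}$. Each
$\mu^j$ comes from $\nu^j$ by removing at most $D$ boxes. The pairing
in \eqref{eq:term} is therefore a bounded combination of products of
$r$ numbers of the form
\begin{equation}\label{eq:kostka}
0\le\langle s_{\mu^1}\cdots s_{\mu^{d'}},s_{\la^i}\rangle
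\le K_{\la^i,\,\mu^1\cup\cdots\cup\mu^{d'}} .
\end{equation}
The right side is a Kostka number, and the inequality holds because
$\mathsf h_\mu-s_\mu$ is Schur positive. We call
$b=\sum_{a>k}\eta_a$ the {\em tail} of the term.

\smallskip
{\em Step 2: the terms with a long tail.}
By \eqref{eq:range} there are $n^{O(1)}$ nonzero terms. The pairings
are $n^{O(1)}$, since \eqref{eq:kostka} counts tableaux with a
bounded number of rows and letters. Moreover $|\rho(w)|$ is bounded
below on the positive integers. So \eqref{eq:hook} and
Lemma~\ref{lem:asym} give
$\prod_j|\rho_{\nu^j}|\le n^{O(1)}\prod_a\eta_a!^{\mathsf e}$. Hence
there is a constant $C$ such that any collection of terms contributes
at most $n^C\max\prod_a\eta_a!^{\mathsf e}$, where the maximum is
taken over the collection.

Let $b_0\ge D$, and consider a term with $b>b_0$. As long as the tail
exceeds $b_0$, the first $k$ rows have fewer than $k(n+D)$ boxes. So
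we can move a box from the last nonempty row to one of the first $k$
rows of length less than $n+D$. This does not decrease
$\prod_a\eta_a!$. When the tail equals $b_0$, the first $k$ rows have
lengths at most $n+D$ and total length $|\eta|-b_0$, so each has
length $n+O(1)$. It follows that
$$\prod_a\eta_a!=O\big(n!^k\,n^{|\eta|-b_0-kn}\big)
=O\big(n!^k\,n^{D-b_0}\big).$$
We fix $b_0\ge D$ with $C+\mathsf e(D-b_0)<0$. By
Lemma~\ref{lem:asym}, the terms with $b>b_0$ contribute
$o(|\rho_{(n^k)}|)$.

\smallskip
{\em Step 3: the terms whose long rows are divided.}
Now let $b\le b_0$. By \eqref{eq:range}, the $k$ longest rows of
$\eta$ have length $n+O(1)$. So $\nu^j=(\om^j,\kappa^j)_n$ with
$\om^j\in\Z^{k_j}$ and $\sum_jk_j=k$. The data $(k_j,\om^j,\kappa^j)$
range over a finite set which does not depend on $n$, and
$\sum_j|\om^j|\le D$.

The Kostka numbers in \eqref{eq:kostka} are now bounded. Indeed, let
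$a\le k$. The first $a$ rows of a tableau have $an+O(1)$ boxes, and
they contain all the $an+O(1)$ entries which are at most $a$. So row
$a$ has a bounded number of entries other than $a$. The rows after
the $k$-th have bounded total length, and the number of letters is
bounded.

By Lemma~\ref{lem:asym}, the quotient of \eqref{eq:term} by
$\rho_{(n^k)}$ is thus $O(n^{\mathsf eE})$, where
$$E=\sum_j|\om^j|+\sum_j\binom{k_j}2-\binom k2
\le D-\sum_{j<j'}k_jk_{j'} .$$
If two of the $k_j$ are positive, then $E\le D-(k-1)<0$. Such terms
do not contribute to the limit.

\smallskip
{\em Step 4: the remaining terms.}
Here $k_j=k$ for one index $j$. Write $\nu^j=(\om,\kappa)_n$ and
$\gamma=\gamma_j$. By \eqref{eq:ratio}, the terms with $|\om|<0$ do
not contribute to the limit. So assume that $|\om|\ge0$. The product
of the other factors does not depend on $n$, and we expand it in the
$p_\beta$. We have
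$$\big\langle p_\beta\,p_\gamma^\perp(s_{\nu^j}^{\otimes r}),v_n\big\rangle
=\big\langle s_{\nu^j}^{\otimes r},\,p_\gamma p_\beta^\perp v_n\big\rangle .$$
By Lemma~\ref{lem:split}, $p_\gamma p_\beta^\perp v_n$ is the image
under $\iota_n$ of an element whose degree in $y$ is at most
$|\gamma^i|-q_i$ in the $i$-th factor. The part which has this degree
for every $i$ is
\begin{equation}\label{eq:top}
p_\gamma(y)\,\bar\sigma(y^{-1})\otimes p_\beta^\perp p_{\beta_0}.
\end{equation}
A nonzero term therefore has $0\le|\om|\le|\gamma^i|-q_i$ for all
$i$. As $q$ is maximal, this forces $|\gamma|=q$ and $|\om|=0$, and
only \eqref{eq:top} contributes.

Conversely, if $\nu^j=(\om,\kappa)_n$ with $\om\in\Z^k$ and
$|\om|=0$, then a nonzero term has $b\le D\le b_0$ by
\eqref{eq:range}. So we may sum over the other partitions without
restriction. Summing also over $j$ and over the monomials of $P$, we
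obtain the series \eqref{eq:linear} by the Leibniz rule. By
\eqref{eq:ratio}, the limit in \eqref{eq:key} is thus the sum over
$\om$ and $\kappa$ of $\theta_\om\rho_\kappa$ times the coefficient of
$\chi_\om^{\otimes r}\otimes s_\kappa^{\otimes r}$ in
\begin{equation}\label{eq:last}
\sum_{\gamma\in J,\ |\gamma|=q}\ \sum_\beta a_{\beta\gamma}\,
p_\gamma(y)\,\bar\sigma(y^{-1})\otimes p_\beta^\perp p_{\beta_0}.
\end{equation}
Now $p_\beta^\perp p_{\beta_0}=0$ unless $p_\beta$ divides
$p_{\beta_0}$. If it is a proper divisor, then $a_{\beta\gamma}=0$ by
the choice of $\beta_0$. So \eqref{eq:last} equals
$\langle p_{\beta_0},p_{\beta_0}\rangle\,
\sigma(y)\bar\sigma(y^{-1})\otimes1$, which proves \eqref{eq:key}.
\end{proof}

\begin{theorem}\label{th:pure}
Let $r\ge1$ and $2g+r\ge3$. Then $Z_{g,r}$ and all its partial
derivatives with respect to the $t_j^{(i)}$ are algebraically
independent.
\end{theorem}

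\begin{proof}
Combine Lemma~\ref{lem:positive} with Proposition~\ref{prop:symbol}.
\end{proof}

The inequality is sharp, since $Z_{0,1}=\exp t_1^{(1)}$ and
$Z_{0,2}=\exp\sum_jt_j^{(1)}t_j^{(2)}/j$.

\begin{remark}
The series $Z_{1,1}$ is $\sum_n\mathfrak c_n(u)$, written in the
Heisenberg generators. For the Chern polynomials of the tautological
bundles, the corresponding series is $\exp(u\sum_jp_j/j)$, as in
Lehn's formula \cite{Lehn}. By Theorem~\ref{th:pure} and
Lemma~\ref{lem:coeff}, the equivariant Chern polynomials of the
tangent bundles have no formula of this kind, not even with an
exponent of any bounded degree in the Heisenberg generators.
\end{remark}

\section{Hurwitz numbers and Gromov-Witten theory}
\label{sec:appl}

In this section all the $u_j$ are zero, so that
$\rho_\la=h(\la)^{2g-2+r}$.

\subsection{The Hurwitz partition functions}

Let $C$ be a smooth projective curve of genus $g$ with $r$ marked
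points. Let $H_g(\mu^1,\ldots,\mu^r)$ be the number of possibly
disconnected covers of $C$ which have profile $\mu^i$ over the $i$-th
point and are unramified elsewhere. Each cover is weighted by the
inverse of the order of its automorphism group. The formula of
Frobenius states that
$$Z_{g,r}=\sum_{\mu^1,\ldots,\mu^r}H_g(\mu^1,\ldots,\mu^r)\,
t^{(1)}_{\mu^1}\cdots t^{(r)}_{\mu^r},$$
and $\ln Z_{g,r}$ counts the connected covers.

\begin{theorem}
Let $r\ge1$. The generating function of Hurwitz numbers of $C$ with
$r$ profiles, connected or not, satisfies a nonzero algebraic partial
differential equation if and only if $g=0$ and $r\le2$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{th:pure} and Lemma~\ref{lem:coeff}, together with
the formulas for $Z_{0,1}$ and $Z_{0,2}$.
\end{proof}

\subsection{The stationary theory of curves}

The stationary Gromov-Witten partition function of $C$ relative to
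the marked points is
$$Z^{\rm GW}_{g,r}=\sum_n\sum_{|\mu^i|=n}
\Big\langle\exp\Big(\sum_{k\ge0}y_k\tau_k({\rm pt})\Big),
\mu^1,\ldots,\mu^r\Big\rangle^{\bullet\,C}_n\
t^{(1)}_{\mu^1}\cdots t^{(r)}_{\mu^r}.$$
By the Gromov-Witten/Hurwitz correspondence of \cite{OP}, it equals
$$\sum_\la\rho_\la\prod_{i=1}^rs_\la(t^{(i)})\,
\exp\Big(\sum_{k\ge0}\frac{y_k}{(k+1)!}
\Big(a_k+\sum_l\delta_{S(\la,0)}(l)\big(l+\tfrac12\big)^{k+1}\Big)\Big)$$
for certain constants $a_k$.

\begin{theorem}
If $g\ge1$ or $r\ge3$, then $Z^{\rm GW}_{g,r}$ and its partial
derivatives are algebraically independent.
\end{theorem}

\begin{proof}
The polynomial $(l+\frac12)^{k+1}/(k+1)!$ is $E_k(l)$ plus a linear
combination of $1$ and the $E_j(l)$ with $j<k$. Also
$\sum_l\delta_{S(\la,0)}(l)=0$. So $Z^{\rm GW}_{g,r}$ is obtained from
$\tau_{g,r}(0)$ by a unitriangular linear change of the variables $x$
and multiplication by the exponential of a linear form. Under this
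change $\partial/\partial y_0,\ldots,\partial/\partial y_k$ span the
same space as $\partial/\partial x_0,\ldots,\partial/\partial x_k$.
Now use Theorem~\ref{th:main} and Lemma~\ref{lem:coeff}.
\end{proof}

The first cases are collected in the following table.

\medskip
\begin{center}
\small
\begin{tabular}{|c|l|l|c|}
\hline
$(g,r)$ & Hilbert schemes & Curves & Equations\\
\hline\hline
$(0,2)$ & Chern character operators & double Hurwitz numbers
 & $2$-Toda\\ \hline
$(0,3)$ & cup product & dessins by passport & none\\ \hline
$(1,0)$ & trace functions & stationary theory in genus $1$
 & none\\ \hline
$(1,1)$ & Euler class of $T\Xn$ & square-tiled surfaces
 & none\\ \hline
\end{tabular}
\end{center}
\medskip

\subsection{The two-dimensional torus}

For the torus $(\C^*)^2$, the fixed point classes correspond to Jack
polynomials $J_\la$, whose parameter $\alpha$ is minus the ratio of
the two equivariant parameters \cite{LQW2}. After a rescaling of the
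variables, the generating function of the cup product becomes the
series of Goulden and Jackson \cite{GJ1},
$$Z^{(\alpha)}=\sum_\la
\frac{J_\la(t^{(1)})J_\la(t^{(2)})J_\la(t^{(3)})}
{\langle J_\la,J_\la\rangle_\alpha}.$$
Its coefficients lie in $\Q(\alpha)$ and are regular at $\alpha=1$,
where $J_\la=h(\la)s_\la$ and $Z^{(1)}=Z_{0,3}$.

\begin{theorem}
The series $Z^{(\alpha)}$ and its partial derivatives are
algebraically independent over $\C(\alpha)$. They remain independent
over $\C$ when $\alpha$ is replaced by any transcendental number.
\end{theorem}

\begin{proof}
A nonzero relation over $\C(\alpha)$ can be scaled so that its
coefficients are polynomials which do not all vanish at $\alpha=1$.
It then gives a nonzero relation for $Z_{0,3}$, contrary to
Theorem~\ref{th:pure}. For a transcendental number $\alpha_0$, the
coefficients of a relation solve a system of linear equations over
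$\Q(\alpha_0)\cong\Q(\alpha)$. If this system has a nonzero complex
solution, then it has a nonzero solution over $\Q(\alpha)$.
\end{proof}

The same scaling argument applies to every formal deformation of
$Z^{(\alpha)}$. In particular it applies to the generating function
of the equivariant quantum products of the Hilbert schemes $\Xn$.

\begin{thebibliography}{AMMN2}

\bibitem[AMMN1]{AMMN1} A. Alexandrov, A. Mironov, A. Morozov and
S. Natanzon, {\em Integrability of Hurwitz partition functions. I.
Summary}, arXiv:1103.4100.

\bibitem[AMMN2]{AMMN2} A. Alexandrov, A. Mironov, A. Morozov and
S. Natanzon, {\em On KP-integrable Hurwitz functions},
arXiv:1405.1395.

\bibitem[Ben]{Ben} E. Bender, {\em An asymptotic expansion for the
coefficients of some formal power series}, J. London Math. Soc.
{\bf 9} (1975), 451--458.

\bibitem[BO]{BO} S. Bloch and A. Okounkov, {\em The character of the
infinite wedge representation}, Adv. Math. {\bf 149} (2000), 1--60.

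\bibitem[Bor]{Bor} M. Borinsky, {\em Generating asymptotics for
factorially divergent sequences}, arXiv:1603.01236.

\bibitem[GJ1]{GJ1} I. Goulden and D. Jackson, {\em Connection
coefficients, matchings, maps and combinatorial conjectures for Jack
symmetric functions}, Trans. Amer. Math. Soc. {\bf 348} (1996),
873--892.

\bibitem[GJ2]{GJ2} I. Goulden and D. Jackson, {\em The KP hierarchy,
branched covers, and triangulations}, Adv. Math. {\bf 219} (2008),
932--951.

\bibitem[KL]{KL} M. Kazarian and S. Lando, {\em Combinatorial
solutions to integrable hierarchies}, arXiv:1512.07172.

\bibitem[Kol]{Kol} E. Kolchin, {\em Differential algebra and
algebraic groups}, Academic Press, 1973.

\bibitem[Lehn]{Lehn} M. Lehn, {\em Chern classes of tautological
sheaves on Hilbert schemes of points on surfaces}, Invent. Math.
{\bf 136} (1999), 157--207.

\bibitem[LQW1]{LQW1} W.-P. Li, Z. Qin and W. Wang, {\em Hilbert
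schemes, integrable hierarchies, and Gromov-Witten theory}, Int.
Math. Res. Not. (2004), no. 40, 2085--2104.

\bibitem[LQW2]{LQW2} W.-P. Li, Z. Qin and W. Wang, {\em The
cohomology rings of Hilbert schemes via Jack polynomials},
arXiv:math/0411255.

\bibitem[Mac]{Mac} I. Macdonald, {\em Symmetric functions and Hall
polynomials}, second edition, Oxford Univ. Press, 1995.

\bibitem[NaO]{NaO} S. Natanzon and A. Orlov, {\em Hurwitz numbers and
BKP hierarchy}, arXiv:1407.8323.

\bibitem[NO]{NO} N. Nekrasov and A. Okounkov, {\em Seiberg-Witten
theory and random partitions}, in: The unity of mathematics, Progr.
Math. {\bf 244}, Birkh\"auser, 2006, 525--596.

\bibitem[Ok]{Ok} A. Okounkov, {\em Toda equations for Hurwitz
numbers}, Math. Res. Lett. {\bf 7} (2000), 447--453.

\bibitem[OP]{OP} A. Okounkov and R. Pandharipande, {\em Gromov-Witten
theory, Hurwitz theory, and completed cycles}, Ann. of Math.
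{\bf 163} (2006), 517--560.

\bibitem[QW]{QW} Z. Qin and W. Wang, {\em Hilbert schemes and
symmetric products: a dictionary}, arXiv:math/0112070.

\bibitem[UT]{UT} K. Ueno and K. Takasaki, {\em Toda lattice
hierarchy}, Adv. Stud. Pure Math. {\bf 4} (1984), 1--95.

\bibitem[Vas]{Vas} E. Vasserot, {\em Sur l'anneau de cohomologie du
sch\'ema de Hilbert de $\C^2$}, C. R. Acad. Sci. Paris S\'er. I Math.
{\bf 332} (2001), 7--12.

\bibitem[Wit]{Wit} E. Witten, {\em On quantum gauge theories in two
dimensions}, Comm. Math. Phys. {\bf 141} (1991), 153--209.

\end{thebibliography}

\end{document}
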